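\documentclass[aps,prl,twocolumn,showpacs]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete Symmetry Algebras of Dirac Equations with Equal Scalar
and Vector Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The differential operators commuting with a Dirac Hamiltonian with
equal scalar and vector potentials are studied for arbitrary
potential, magnetic field and dimension $d\geq2$. For all but
countably many masses, its symmetry algebra and that of its
nonrelativistic limit are two specializations of a single algebra.
This proves a conjecture of Zhang, Fu and Chen for generic mass. A
smooth confining potential shows that the unrestricted conjecture is
false. For the caged anisotropic oscillator the full algebra is
obtained for every mass and every $d\geq2$, with the Higgs algebra as
a special case.
\end{abstract}

\pacs{03.65.Pm; 02.20.-a; 02.30.Ik; 03.65.Fd}

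\maketitle

Degeneracies that the geometry of a potential cannot explain usually
signal a dynamical symmetry (DS), that is, a noncommutative algebra of
additional integrals of motion. For the Coulomb and oscillator
potentials this is a Lie algebra. On a sphere \cite{Higgs}, and for
non-central potentials such as those of Smorodinsky and Winternitz (SW)
\cite{SW}, it is a polynomial algebra. Many such superintegrable
systems are now known \cite{MPW}. Some, like the caged anisotropic
oscillator \cite{EV,RTW}, require integrals of arbitrarily high order.
Others exist only in quantum mechanics and need a particular strength
of the potential \cite{GW,Gravel}.

Relativistic corrections normally destroy a DS. The Dirac equation with
scalar and vector potentials of equal magnitude (SVPEM) is an
exception. It has a conserved spin \cite{BR}, Ginocchio's U(3) symmetry
for the oscillator \cite{Gin}, and an SO(4) symmetry for the Coulomb
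potential \cite{SO4}. Zhang, Fu and Chen \cite{ZFC} gave a non-central
example, the cubic Higgs algebra of a planar SW potential. They
conjectured that a Dirac equation with SVPEM always has the same DS as
its nonrelativistic limit, and they proposed the three-dimensional
anisotropic and caged oscillators as the next cases.

Since then, Marquette \cite{Mar11} has treated all four SW potentials,
and further examples with quadratic algebras have been given in
\cite{MAC,MC}. These works construct particular integrals for
particular potentials. They use either Ginocchio's ansatz or the known
reduction to a Schr\"odinger equation with an energy-dependent mass
\cite{ACM,KG}. Marquette also pointed out that this reduction can carry
over other polynomial algebras. To our knowledge, the set of \emph{all}
integrals has not been determined, and the conjecture has remained
open.

In this paper we settle it, in four steps. Result I turns every
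nonrelativistic integral that depends polynomially on the mass into a
local Dirac integral. Result II, the main one, is the converse: for any
potential and all but countably many masses, neither Hamiltonian has
any other integrals, up to factors depending on the energy. Result III
gives the complete algebra, for every mass, of oscillators perturbed by
decaying rational functions of the separate coordinates. Result IV is a
counterexample to the unrestricted conjecture.

We put $\hbar=1$ and keep $m,c>0$. On a connected open region of
$\mathbb R^d$, $d\geq2$, with smooth real $V$ and $\vec A$, consider
\begin{equation}\label{H}
H=\begin{bmatrix} mc^2+V & cB\\ cB^\dagger & -mc^2\end{bmatrix},
\quad B=\sum_j\tau_j(p_j-A_j).
\end{equation}
The constant $s\times s$ matrices $\tau_j$ obey
$\tau_j\tau_k^\dagger+\tau_k\tau_j^\dagger=2\delta_{jk}$. For example,
$\vec\tau=(1,-i)$ for $d=2$ and $\vec\tau=\vec\sigma$ for $d=3$. The
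nonrelativistic limit is $H_0=\Pi/2m+V$, where $\Pi=BB^\dagger$ equals
$(\vec p-\vec A)^2$ plus a matrix function. An \emph{integral} is a
matrix differential operator, of any finite order and with smooth
coefficients, that commutes with the Hamiltonian. The algebras of all
integrals are denoted by $\mathcal Z(H)$ and $\mathcal Z(H_0)$. Since
$B$ and all nonzero polynomials in $H$ are elliptic, they can be
cancelled from operator identities. As is customary for a DS, we allow
formal division by polynomials in $H$.

Let $g$ be a commuting indeterminate with $g^\dagger=g$, and define
\begin{equation}\label{A}
h=\Pi+gV,\qquad \mathcal A=\{Q(g):\ [h,Q(g)]=0\},
\end{equation}
where $Q(g)$ is a polynomial in $g$ whose coefficients are $s\times s$
differential operators. The algebra $\mathcal A$ does not involve $m$
or $c$, and $Q(2m)$ is an integral of $H_0$. To pass to $H$, we
introduce
\begin{gather}
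G=\frac{H+mc^2}{c^2},\quad W=2m+\frac{V}{c^2},\quad
J=\begin{bmatrix} g\\ B^\dagger/c\end{bmatrix},\nonumber\\
M=g(g-2m)-\frac{h}{c^2}=g^2-gW-\frac{\Pi}{c^2}.
\end{gather}
With the block column $e=(1,0)^T$, they satisfy
\begin{equation}\label{basic}
(g-G)J=eM .
\end{equation}

For an operator polynomial $Y=\sum_lY_lg^l$ with $s$ columns, put
\begin{equation}
\rho(Y)=\sum_l Y_l\,e^TG^l .
\end{equation}
Replacing a coupling constant by an operator standing on the right is
the idea of coupling constant metamorphosis \cite{HGDR,KMP}. Clearly
$\rho(gY)=\rho(Y)G$, and $\rho(XY)=X\rho(Y)$ if $X$ is independent of
$g$. Direct multiplication gives $\rho(M)=0$, $\rho(J)=G$ and
\begin{equation}\label{lin}
\rho(Y_0+gY_1)=(Y_0+Y_1W,\ Y_1B/c).
\end{equation}
Write $Y\equiv0$ when $Y=Y'M$ for some polynomial $Y'$. Since $M$ is
monic and quadratic in $g$, division by $M$ and Eq.~(\ref{lin}) show
that $\rho(Y)=0$ exactly when $Y\equiv0$.

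For any $Q$ with $MQ\equiv0$, in particular for $Q\in\mathcal A$, we
define the differential operator
\begin{equation}\label{lift}
\widehat Q=\rho(JQ).
\end{equation}

\emph{Result I. For all $m$ and $c$, $\widehat Q$ is an integral of
$H$. On $\mathcal A$, the map $Q\mapsto G^{-1}\widehat Q$ preserves
products and adjoints, has the kernel $M\mathcal A$, and sends}
\begin{equation}\label{subs}
g\mapsto \frac{H+mc^2}{c^2},\qquad h\mapsto\frac{H^2-m^2c^4}{c^2}.
\end{equation}

Indeed, Eq.~(\ref{basic}) gives
$G\widehat Q=\rho(gJQ-eMQ)=\widehat QG$. The upper row of $\widehat Q$
is $\rho(gQ)$, and hence $\rho(Y)\widehat Q=\rho(gYQ)$. Taking $Y=JQ'$,
we find $\widehat{Q'}\widehat Q=G\,\widehat{Q'Q}$. The same row shows
that $\widehat Q=0$ exactly when $Q=Y'M$. If this $Q$ commutes with
$h$, so does $Y'$, which identifies the kernel. Eq.~(\ref{subs})
follows from $\widehat g=G^2$ and $\widehat M=0$.

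For the adjoints, expand $M^{-1}=g^{-2}+Wg^{-3}+\cdots$. The
coefficient of $g^{-1}$ in $YM^{-1}J^\dagger$ vanishes for $Y\equiv0$
and agrees with Eq.~(\ref{lin}), so it equals $\rho(Y)$. Thus
$\widehat Q$ is the coefficient of $g^{-1}$ in $JQM^{-1}J^\dagger$. For
$Q\in\mathcal A$ the two middle factors commute, and therefore
$\widehat Q^\dagger=\widehat{Q^\dagger}$. This proves Result I.

When $c\to\infty$, $\widehat Q$ tends to
$2m\,\mathrm{diag}(Q(2m),0)$, so the correspondence is the
nonrelativistic limit itself. For $\vec A=0$, the constant matrices
belong to $\mathcal A$ and give the conserved spin of \cite{BR}. The
harder question is whether anything has been missed.

\emph{Result II. Fix $V$, $\vec A$ and an order $N$. (a) For all but
finitely many $m$, every integral of $H_0$ of order at most $N$ is
$Q(2m)$ with $Q\in\mathcal A$. (b) For all but finitely many pairs
$(m,c)$, every integral $X$ of $H$ of order at most $N$ satisfies
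$f(H)X=\widehat Q$, with $Q\in\mathcal A$ and a polynomial $f\neq0$.}

We first reduce $X$ to an $s\times s$ operator, for arbitrary $m$ and
$c$. Let
\begin{equation}\label{QX}
Q=Q_0+gQ_1=X_{12}B^\dagger/c+gX_{11}
\end{equation}
be the upper block of $XJ$. From Eq.~(\ref{basic}),
$(g-G)XJ=XeM\equiv0$. The lower row of this relation says that
$gXJ\equiv JQ$. Applying $g-G$ and $\rho$ to the last congruence, we
obtain respectively
\begin{equation}\label{red}
MQ=RM,\qquad \widehat Q=G^2X,
\end{equation}
with some polynomial $R$. The powers of $g$ in the first equation give
$R=Q-[W,Q_1]$ and
\begin{align}
[\Pi,Q_1]&=-[V,Q_0]-[V,Q_1]W,\nonumber\\
[\Pi,Q_0]&=-[V,Q_1]\Pi/c^2 .\label{det}
\end{align}
For $\vec A=0$ and $m=c=1$ these are the conditions of \cite{Gin,ZFC},
with $Q_{12}=Q_1$ and $Q_{22}p^2=Q_0$. Here they hold for every
integral, without an ansatz.

Next we show that, for bounded order, the solutions $Q_0,Q_1$ for all
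$(m,c)$ together lie in one finite-dimensional space. Place the momenta
on the right, and let $q_{a,l}$ be the part of $Q_a$ of degree $l$ in
$\vec p$. Arrange these parts by decreasing $l$, with $q_{1,l}$ before
$q_{0,l}$. The terms of degree $l+1$ in Eq.~(\ref{det}) read
\begin{equation}\label{Kill}
\vec p\cdot\nabla_x\, q_{a,l}=F_{a,l},
\end{equation}
where $F_{a,l}$ is a linear differential expression in the preceding
parts, polynomial in $m$ and $c^{-2}$.

We use a standard property of the Killing operator: the derivatives of
order $l+1$ of $q_{a,l}$ are fixed linear combinations of the
derivatives of order $l$ of the coefficients of $F_{a,l}$. To see this,
note that $\vec p\cdot\nabla_x$ and $\vec x\cdot\nabla_p$ are the
lowering and raising operators of an $sl(2)$. The former is therefore
injective on polynomials of degree $l+1$ in $\vec x$ and $l$ in
$\vec p$, which have positive weight. Its left inverse can be applied
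to the Taylor coefficients at each point.

In particular, the left side of Eq.~(\ref{Kill}) has a
finite-dimensional kernel. If the preceding parts lie in
finite-dimensional spaces independent of $(m,c)$, then so does
$F_{a,l}$, and hence so does $q_{a,l}$. By induction, one
finite-dimensional space $U$ of operators contains $Q_0$, $Q_1$ and
$[V,Q_1]$ for all $X$ of order at most $N$ and all $(m,c)$. The equation
$[\Pi,Q]=-2m[V,Q]$ has the same triangular form. We may therefore assume
that $U$ also contains all integrals of $H_0$ of order at most $N$, for
all $m$.

The problem is now one of linear algebra. With a second indeterminate
$z$, consider on $U\oplus U$ the map
\begin{equation}
\Theta(g,z):\ (q,r)\mapsto (h-z)q-r(h-z).
\end{equation}
It is a finite matrix of polynomials in $g$ and $z$. Let $\Delta(g,z)$
be a nonzero minor of the largest possible size. Cramer's rule supplies
polynomial null vectors of $\Theta$ that form a basis of its kernel
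after any substitution which keeps $\Delta$ nonzero.

By Eq.~(\ref{red}), $(Q,R)$ is a null vector on the parabola
\begin{equation}\label{par}
z=c^2g(g-2m).
\end{equation}
Different pairs $(m,c)$ give different irreducible curves, so $\Delta$
vanishes identically on only finitely many of them. On any other
parabola we expand $(Q,R)$ in Cramer's basis over $\mathbb C(g)$ and
clear the denominators. This gives a null vector $(q,r)$, polynomial in
$g$ and $z$, whose first component reduces on the parabola to
$f_0(g)Q$, with $f_0\neq0$.

Write $q=\sum_lq_l(g)z^l$ and put $\widetilde Q=\sum_lq_l(g)h^l$. When
$z$ is replaced by $h$ on the right, the identity $(h-z)q=r(h-z)$
becomes $[h,\widetilde Q]=0$. Moreover $\widetilde Q\equiv f_0Q$. So
$\widetilde Q\in\mathcal A$, and its lift (\ref{lift}) is $f_0(G)G^2X$.
This proves (b). For (a), apply Cramer's rule to the map
$q\mapsto[h,q]$ on $U$. Its minor depends on $g$ alone and vanishes at
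$g=2m$ for only finitely many $m$.

Taking all orders together and using Result I, we conclude that
\emph{for every mass outside a countable set, and for every $c$,}
\begin{align}
\mathcal Z(H_0)&\cong\mathcal A/(g-2m)\mathcal A,\nonumber\\
\mathcal Z(H)\otimes_{\mathbb C[H]}\mathbb C(H)&\cong
(\mathcal A/M\mathcal A)\otimes_{\mathbb C[g]}\mathbb C(g).\label{iso}
\end{align}
This is the precise sense in which the conjecture of \cite{ZFC} holds.
Both algebras have the generators and relations of $\mathcal A$. Only
the values of the central elements $g$ and $h$ differ: they are $2m$ and
$2mH_0$ in one case, and are given by Eq.~(\ref{subs}) in the other.

In particular, Eq.~(\ref{iso}) carries over the whole algebra of any
potential that is superintegrable at every strength. Examples are the
Calogero-Moser potential \cite{Kuz} and the
Tremblay-Turbiner-Winternitz family with rational index
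\cite{TTW,KKM}. If $\vec A=0$ and $V$ is homogeneous of degree $\nu$ on
a cone, statement (b) has no exceptions at all. A dilation by $t$ then
sends $(m,c)$ to $(t^{\nu+2}m,t^{-\nu-1}c)$ and preserves $\mathcal A$,
with $g$ rescaled like $m$. One exceptional pair would thus produce
infinitely many.

We now compute the algebra for a non-central class. Let $\vec A=0$ and
\begin{equation}\label{V}
V=\sum_{j=1}^d v_j(x_j),\qquad v_j(x)=\omega_j^2x^2+r_j(x),
\end{equation}
where $\omega_j>0$ and $r_j$ is any real rational function vanishing at
infinity. The region is a product of intervals free of poles. Put
$h_j=p_j^2+gv_j$, $\Omega_j=\sqrt g\,\omega_j$ and
$a_j^\pm=p_j\pm i\Omega_jx_j$. We set $T_{j,0}=1$ and use, for $n>0$,
the familiar ladder operators \cite{EV,Mar10}
\begin{align}
T_{j,\pm n}&=(a_j^\pm)^n &&\text{if } r_j=0,\nonumber\\
T_{j,\pm 2n}&=\Bigl[(a_j^\pm)^2+\frac{gk_j}{x_j^2}\Bigr]^n
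&&\text{if } r_j=\frac{k_j}{x^2}\neq0.\label{ladder}
\end{align}
No other $T_{j,n}$ is defined. They satisfy
\begin{equation}\label{hT}
[h_j,T_{j,n}]=2n\Omega_jT_{j,n}.
\end{equation}
Let $\Lambda$ be the lattice of those $\vec n\in\mathbb Z^d$ for which
$\vec n\cdot\vec\omega=0$ and $T_{\vec n}=\prod_jT_{j,n_j}$ is defined.

\emph{Result III. For the potential (\ref{V}) and all $m$ and $c$, every
integral $X$ of $H$ satisfies $f(H)X=\widehat Q$, with a polynomial
$f\neq0$ and a finite sum}
\begin{equation}\label{basis}
Q=\sum_{\vec n\in\Lambda}T_{\vec n}\,
P_{\vec n}(\sqrt g,h_1,\dots,h_{d-1}).
\end{equation}
\emph{The $P_{\vec n}$ are polynomials with constant $s\times s$ matrix
coefficients, and $\sqrt g\to-\sqrt g$ exchanges $P_{\vec n}$ and
$P_{-\vec n}$. Conversely, each such $Q$ lies in $\mathcal A$, and
$\widehat Q=0$ only if all $P_{\vec n}$ vanish.}

To prove this we start from Eq.~(\ref{red}). As $M$ is now a scalar
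operator, the matrix elements of $Q$ can be treated one at a time. Let
$\mathcal R_j$ consist of the functions of $x_j$ that continue
analytically along all complex paths avoiding the poles of $r_j$, and
whose branches near each pole and near infinity are polynomials in a
logarithm with meromorphic coefficients. This ring contains $v_j$ and
all polynomials, and is closed under differentiation and integration.
Solving Eq.~(\ref{Kill}) by the property of the Killing operator, and
integrating along coordinate lines, we see inductively that all
coefficients of $Q$ lie in the algebraic tensor product
$\mathcal R_1\otimes\cdots\otimes\mathcal R_d$.

Use $\partial_j^2=gv_j-h_j$ to remove all repeated derivatives, keeping
the $h_j$ on the right, and then replace $h_j$ by a variable
$\lambda_j$. This normal form is unique. Working modulo $M$ means
imposing $\sum_j\lambda_j=c^2g(g-2m)$. Let $\mathbb F$ be the algebraic
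closure of $\mathbb C(g,\lambda_1,\dots,\lambda_{d-1})$. Since $d\geq2$,
each $\lambda_j$ is transcendental over $\mathbb C(g)$. Now $Q$ becomes
an element of the tensor product over $\mathbb F$ of the spaces
\begin{equation*}
E_j=\{a+b\,\partial_j:\ a,b\in\mathcal R_j\otimes\mathbb F\}.
\end{equation*}
It obeys $\sum_j\delta_jQ=0$, where $\delta_j=[h_j,\cdot\,]$ acts
$\mathbb F$-linearly on $E_j$ alone. The contractions of $Q$ with linear
functionals on the other factors span a finite-dimensional subspace of
$E_j$. This subspace is invariant under $\delta_j$, because
$\delta_jQ=-\sum_{k\neq j}\delta_kQ$. We shall show that $\delta_j$ has
no Jordan blocks and that its only eigenvectors are the multiples of the
$T_{j,n}$.

Drop the index $j$ and put $u=gv-\lambda$. Then
\begin{equation}\label{delta}
\delta(a+b\partial)=-(a''+2ub'+u'b)-(2a'+b'')\partial .
\end{equation}
For an eigenvector with the eigenvalue $\mu\in\mathbb F$, elimination of
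$a$ gives
\begin{equation}\label{ode}
(\partial^2+\mu)^2b-2(2ub'+u'b)'=0 .
\end{equation}
If $b=0$, then $a$ is constant and $\mu=0$. Otherwise the leading term
of a branch of $b$ at infinity is $x^\ell$ times a polynomial in
$\log x$, with an integer $\ell$. Eq.~(\ref{ode}) requires
\begin{equation}\label{mu}
\mu^2=4\Omega^2(\ell+1)^2,
\end{equation}
and the polynomial must be constant unless $\ell=-1$. Hence
$\mu=2n\Omega$ with an integer $n$. As $\mu$ does not contain the
$\lambda_j$, the kernels of $\delta-\mu$ and $(\delta-\mu)^2$ are spanned
by vectors polynomial in $\lambda$ over
$\mathcal R\otimes\mathbb C(\sqrt g)$. These vectors are differential
operators, and we use only them below.

Let $b=b_L\lambda^L+\cdots$ be a nonzero solution of Eq.~(\ref{ode}), of
degree $L$ in $\lambda$. The coefficient of $\lambda^{L+1}$ gives
$b_L''=0$. Thus $b_L$ is a nonzero polynomial of degree at most one, so
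that $\ell\geq0$, $n\neq0$ and $\ell=|n|-1$. It follows that the null
vectors of $\delta$ are the constants. Every other eigenspace is also
one-dimensional, since a combination of two independent eigenvectors
would have a smaller $\ell$.

Suppose that $(\delta-\mu)T'=T$, where $T\neq0$ is an eigenvector with
the eigenvalue $\mu$. The formal transpose $T^t$ has the eigenvalue
$-\mu$. Hence $\delta(T^tT')=T^tT$ is a nonzero null vector, that is, a
nonzero constant. Write $T^tT'=a+b\partial$. By Eq.~(\ref{delta}),
$2a'+b''=0$ and $b$ solves Eq.~(\ref{ode}) with $\mu=0$. Then $b=0$,
$a'=0$ and $\delta(T^tT')=0$, a contradiction. So there are no Jordan
blocks.

It remains to show that an eigenvector with $n\neq0$ can exist for
$r\neq0$ only if $r=k/x^2$ and $n$ is even. Continuation around a pole
acts unipotently on the one-dimensional eigenspace, and therefore
trivially. So $b$ is rational in $x$, with poles only at those of $r$.
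At a complex pole $x_0$ of $r$, put $t=x-x_0$ and let
$r\sim kt^{-\kappa}$ and $b\sim t^l$. Since $b_L$ is at most linear,
$l\leq1$. The two terms of Eq.~(\ref{ode}) begin with
\begin{gather*}
l(l-1)(l-2)(l-3)\,t^{l-4},\\
-2gk(2l-\kappa)(l-\kappa-1)\,t^{l-\kappa-2}.
\end{gather*}
For $\kappa>2$ the second cannot be cancelled. For $\kappa=1$ and $l<0$
the first cannot be cancelled. For $\kappa=1$ and $l=0,1$, the first term
of Eq.~(\ref{ode}) is regular and the second has a pole. Thus $\kappa=2$
and
\begin{equation*}
(l-1)(l-3)\,[\,l(l-2)-4gk\,]=0 .
\end{equation*}
As $g$ is an indeterminate, $l=1$. So $b_L$ vanishes at every pole, and
there is only one pole. Now $b$ is a polynomial in $t$ divisible by $t$,
and we may take $b_L=t$.

Finally we prove that $v$ is even in $t$. (Taniguchi \cite{Tan} found a
similar reflection property for commuting operators with generic
inverse-square singularities.) Split $b=b_e+b_o$ and $u=u_e+u_o$ into
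even and odd parts in $t$. The even part of Eq.~(\ref{ode}) is
\begin{equation}\label{even}
(\partial^2+\mu)^2b_e-2(2u_eb_e'+u_e'b_e)'=2(2u_ob_o'+u_o'b_o)'.
\end{equation}
Give $t$ the weight $1$ and $\lambda$ the weight $-2$. The part of
lowest weight of the operator on the left sends $t^l$ to
\begin{equation*}
(l-1)(l-3)[l(l-2)-4gk]\,t^{l-4}+4l(l-1)\lambda\,t^{l-2}.
\end{equation*}
Both coefficients are nonzero for even $l\geq2$. If $b_e\neq0$, the
lowest-weight part of the left side therefore has at least two
monomials, namely those with the smallest and the largest power of $t$.
On the right, the only lowest-weight term of $b_o$ is $t\lambda^L$. If
$u_o\neq0$, it begins with $\beta t^{\epsilon}$, where $\epsilon=\pm1$.
The lowest-weight part of the right side is then the single nonzero
monomial $2\beta\epsilon(\epsilon+2)t^{\epsilon-1}\lambda^L$. Hence
Eq.~(\ref{even}) forces $b_e=0$ and $u_o=0$. This means $x_0=0$ and
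$r=k/x^2$. Since $b$ is odd and has degree $|n|-1$, $n$ is even.

We have shown that $Q=\sum_{\vec n\in\Lambda}T_{\vec n}P_{\vec n}$, with
unique $P_{\vec n}\in\mathbb F$. Each term can be projected out by a
polynomial in the $\delta_j$ with coefficients in $\mathbb C(\sqrt g)$.
It is therefore polynomial in $\lambda_1,\dots,\lambda_{d-1}$ over that
field. For $n\neq0$, the coefficient of $x_j^{|n|-1}\partial_j$ in
$T_{j,n}$ is nonzero by Eq.~(\ref{mu}). It is free of $\lambda_j$,
because $T_{j,n}$ has total degree $|n|$ in $x_j$ and $\partial_j$ and
$\lambda_j$ has degree two. So $P_{\vec n}$ itself is a polynomial over
$\mathbb C(\sqrt g)$. The substitution $\sqrt g\to-\sqrt g$ fixes $Q$ and
exchanges $T_{\pm\vec n}$, and hence exchanges $P_{\pm\vec n}$. Clearing
denominators by a polynomial in $g$ gives Eq.~(\ref{basis}). The converse
follows from Eq.~(\ref{hT}) and the uniqueness of the $P_{\vec n}$. This
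completes the proof of Result III.

For $r_j=k_j/x^2$, Result III describes the anisotropic and caged
oscillators proposed in \cite{ZFC}, in any dimension and for any
frequencies. The multiplication table follows from Eq.~(\ref{hT}) and
\begin{align}
T_{j,1}T_{j,-1}&=h_j-\Omega_j\qquad(k_j=0),\nonumber\\
T_{j,2}T_{j,-2}&=(h_j-2\Omega_j)^2-\Omega_j^2(1+4gk_j),\label{TT}
\end{align}
with the substitution (\ref{subs}). These relations reduce
$T_{\vec n}T_{\vec n'}$ to $T_{\vec n+\vec n'}$ times a polynomial in the
$h_j$. For $d=2$, $[T_{\vec n},T_{-\vec n}]$ has degree $|n_1|+|n_2|-1$
in $h_1$ at fixed energy. The potential of \cite{ZFC} has
$\omega_1^2=\omega_2^2=1/2$, $k_1=0$ and $k_2=k/2$, so $\Lambda$ is
generated by $(2,-2)$. We recover its cubic Higgs algebra, and we learn
that this algebra exhausts the integrals of all orders.

The levels with $E>mc^2$ follow in the usual way. Let $k_j\geq0$, and let
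the upper component vanish at each barrier. The lowest eigenvalue of
$h_j$ is the largest zero of the first line of Eq.~(\ref{TT}) if $k_j=0$,
and of the second line otherwise. Then $M=0$ gives
\begin{equation}\label{energy}
\sqrt g\,(E-mc^2)=\sum_j\omega_j\xi_j,\qquad g=\frac{E+mc^2}{c^2}.
\end{equation}
Here $\xi_j=2l_j+1$ if $k_j=0$ and $\xi_j=4l_j+2+\sqrt{1+4gk_j}$ if
$k_j>0$, with $l_j=0,1,2,\dots$. For the parameters above and $m=c=1$,
this is the spectrum of \cite{ZFC}, with the total quantum number
$l_1+2l_2$.

Result III also shows that exceptional masses do occur. Take $d=2$, $m=1$
and the smooth potential
\begin{equation}\label{counter}
V=\tfrac12\bigl[x_1^2+x_2^2+\eta(x_1)\bigr],\quad
\eta(x)=\frac{8(2x^2-1)}{(2x^2+1)^2}.
\end{equation}
Its nonrelativistic superintegrability is known \cite{Gravel,Mar09}.

\emph{Result IV. For the potential (\ref{counter}), $\mathcal Z(H_0)$ is
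noncommutative, whereas $\mathcal Z(H)$ is commutative for every finite
$c$. Every sufficiently high level of $H_0$ is split at order $c^{-2}$.}

At $g=2$, the operator $D=\partial_1-x_1-4x_1/(2x_1^2+1)$ satisfies
\begin{equation*}
D^\dagger D=p_1^2+x_1^2+5,\qquad DD^\dagger=h_1+3 .
\end{equation*}
Hence $Da_1^\pm D^\dagger a_2^\mp$ are integrals of $H_0$ that do not
commute with the integral $h_1$. On the other hand, $r_1=\eta/2$ is not of
the form $k/x^2$, so $\Lambda=\{0\}$. By Result III with $s=1$, every
Dirac integral is a polynomial in $\widehat{h_1}$ with coefficients
rational in $H$.

For the splitting, take a normalized product eigenfunction $\phi$ of $h$,
with an eigenvalue $z(g)$ analytic near $g=2$. By Eq.~(\ref{basic}),
$J\phi$ is a Dirac bound state when Eq.~(\ref{par}) holds, that is, when
$E-c^2=c^2(g-2)=z(g)/g$. The Hellmann-Feynman theorem gives
$(z/g)'=-\langle p^2\rangle/g^2$. With the virial theorem and
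$\varepsilon=z(2)/2$, we obtain
\begin{gather}
E-c^2=\varepsilon-\frac{\varepsilon(\varepsilon+\chi)}{4c^2}+O(c^{-4}),
\nonumber\\
\chi=\langle p_1^2-\tfrac12h_1\rangle
=\tfrac14\langle x_1\eta'-2\eta\rangle ,
\end{gather}
where the averages are taken at $g=2$. The level $\varepsilon=n+2$,
$n\geq0$, contains the states with $(h_1,h_2)=(-3,2n+7)$ and $(2n+3,1)$.
In the first, the $x_1$ factor is $e^{-x_1^2/2}/(2x_1^2+1)$ and
$\chi>3/2$. In the second it is $D\varphi_n/\sqrt{2n+6}$, with the
normalized Hermite function $\varphi_n$. This factor tends to zero
locally uniformly as $n\to\infty$. Since $x\eta'-2\eta$ is bounded and
vanishes at infinity, $\chi\to0$. The two shifts therefore differ for all
large $n$, which proves Result IV. The degeneracy itself is lost, so
nonlocal generators cannot restore the nonrelativistic multiplets.

In summary, the DS of a Dirac Hamiltonian with equal scalar and vector
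potentials is governed by the algebra $\mathcal A$ of those
nonrelativistic integrals that survive a change of the mass. The
conjecture of Zhang, Fu and Chen holds, in the form of Eq.~(\ref{iso}),
for every potential and all but countably many masses. It fails for the
potential (\ref{counter}) at $m=1$. For the caged anisotropic oscillators,
Eqs.~(\ref{basis}) and (\ref{TT}) give the whole algebra in every
dimension $d\geq2$.

The algebraic results apply also to potentials of opposite sign, the case
of pseudospin symmetry. Changing the sign of that Hamiltonian and
exchanging its blocks gives Eq.~(\ref{H}), with $-V$ and $-B^\dagger$ in
place of $V$ and $B$. Our completeness statements concern differential
expressions and allow a polynomial factor in $H$; we have not discussed
operator domains. We have also not determined whether an exceptional pair
$(m,c)$ in Result II(b) can occur for a real potential. It would give a
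purely relativistic integral. Without a magnetic field, there is none for
homogeneous potentials or for the class (\ref{V}).

\end{document}
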